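\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{example}[para]{Example}
\newtheorem{remark}[para]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\SL{{\rm SL}_2}
\newcommand\PSL{{\rm PSL}_2}
\newcommand\frakp{{\mathfrak p}}
\newcommand\frakm{{\mathfrak m}}
\newcommand\calo{{\mathcal O}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Finiteness of the missing orders in finite quotients of Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated Kleinian group, possibly with torsion. It is shown that, up to conjugacy, there are only finitely many pairs $(\gamma,m)$ in which $\gamma\in\Gamma$ has infinite order, $m\ne2$ is a positive integer, and $\gamma$ has order $m$ in no finite quotient of $\Gamma$. Shalen proved this for torsion-free groups and one value of $m$ at a time. The order $m=2$ is also covered for parabolic elements, for proper powers, and for all elements of non-cocompact arithmetic lattices.
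\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the orders that an element of a group can have in finite quotients. The first term in the following definition is taken from Shalen's paper \cite{Sh}.

\begin{definition}
A positive integer $m$ is a \emph{finitistic order} for an element $\gamma$ of a group $\Gamma$ if some homomorphism from $\Gamma$ to a finite group takes $\gamma$ to an element of order $m$. The element $\gamma$ is \emph{potent} if this holds for every $m$. A pair $(\gamma,m)$ is \emph{exceptional} if $\gamma$ has infinite order and $m$ is not a finitistic order for $\gamma$.
\end{definition}

\begin{para}\label{formal}
Conjugate elements have the same finitistic orders, so exceptional pairs can be counted up to conjugacy of the first entry. The set of finitistic orders of $\gamma$ contains $1$. Taking products of finite groups shows that it is closed under least common multiples. If $km$ is a finitistic order for $\gamma$, then $m$ is one for $\gamma^k$.
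\end{para}

\begin{para}\label{abelian}
For a first example, suppose that $\gamma$ has infinite order and lies in a finitely generated abelian normal subgroup $A$ of finite index in $\Gamma$. Let $T$ be the torsion subgroup of $A$, and write the image of $\gamma$ in $A/T$ as $d$ times a primitive element, with $d>0$. Then $\gamma$ has order $m$ in the finite group $\Gamma/(T+dmA)$. Thus $\gamma$ is potent.
\end{para}

A \emph{Kleinian group} is a discrete subgroup of $\PSL(\CC)$. Shalen \cite[Theorem 1.4]{Sh} proved that if $\Gamma$ is a finitely generated torsion-free Kleinian group and $m>2$ is \emph{fixed}, then the elements $\gamma$ for which $(\gamma,m)$ is exceptional fall into finitely many conjugacy classes. That finite set depends on $m$. Our main result says that the exceptions for all values of $m$ together are finite in number, and it allows torsion.

\begin{theorem}\label{main}
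Let $\Gamma$ be any finitely generated Kleinian group. Then, up to conjugacy, $\Gamma$ has only finitely many exceptional pairs $(\gamma,m)$ with $m\ne2$.
\end{theorem}

The elements of finite order in $\Gamma$ form finitely many conjugacy classes \cite{FM}. The theorem therefore amounts to two assertions:
\begin{itemize}
\item outside finitely many conjugacy classes, every element of $\Gamma$ has \emph{every} integer $m>2$ as a finitistic order;
\item there is an $m_0$, depending only on $\Gamma$, such that \emph{every} element of infinite order has every integer $m>m_0$ as a finitistic order.
\end{itemize}
Exceptional pairs do occur, and $m_0$ cannot be bounded in terms of the covolume (Example \ref{surgery}). The theorem fails for discrete groups containing reflections (Example \ref{reflection}). In particular its conclusion does not pass from a subgroup of index two to the whole group, so torsion cannot be disposed of by Selberg's lemma.

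The algebraic part of the proof does not use discreteness, and gives the following result.

\begin{theorem}\label{traces}
Let $\Gamma$ be any finitely generated subgroup of $\PSL(\CC)$.
\begin{enumerate}
\item As $(\gamma,m)$ ranges over the exceptional pairs with $\gamma$ non-parabolic and $m\neq2$, the pair $(\tr^2\gamma,m)$ takes only finitely many values.
\item The traces of the elements $\gamma$ for which $(\gamma,2)$ is exceptional lie in a finitely generated subgroup of $\CC^\times$.
\end{enumerate}
\end{theorem}

Neither restriction in (1) can be removed (Example \ref{Sarith}). We have not been able to decide whether the restriction $m\ne2$, which is also present in \cite{Sh}, can be removed from Theorem \ref{main}. It can be removed in the following cases.

\begin{theorem}\label{two}
Let $\Gamma$ be a finitely generated Kleinian group.
\begin{enumerate}
\item Up to conjugacy there are only finitely many exceptional pairs $(\gamma,m)$, with $m$ arbitrary, in which $\gamma$ is parabolic or a proper power.
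\item If $\Gamma$ is commensurable with a Bianchi group, then every parabolic element of $\Gamma$ is potent, and so is every loxodromic element of translation length greater than $\operatorname{arccosh}(3/2)=0.962\ldots$. In particular, up to conjugacy $\Gamma$ has only finitely many exceptional pairs.
\end{enumerate}
\end{theorem}

These theorems should be compared with earlier results about a single element. As is explained in \cite{Sh}, the work of Allman and Hamilton \cite{AH} provides finitistic orders that are divisible by a given integer. Wise's omnipotence theorem \cite{Wi}, which applies to closed hyperbolic $3$-manifold groups by \cite{Ag2}, provides all multiples of a suitable constant. The closest result is due to Hamilton \cite{Ha}; see also \cite{HWZ}. She showed that a given non-zero algebraic number which is not a root of unity has every sufficiently large order in suitable residue fields. For a given loxodromic element of a lattice, this yields all orders beyond a threshold depending on the element.

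In Section \ref{rings} we obtain a threshold that does not depend on the element, from Schinzel's theorem on primitive divisors and a specialization argument. The finitely many remaining orders are handled by Shalen's argument with the unit equation. This controls traces. To pass from traces to conjugacy classes we show in Section \ref{GF} that $\Gamma$ may be assumed geometrically finite, which extends part of \cite[Proposition 4.2]{Sh} to groups with torsion.

Torsion causes a more serious difficulty for parabolic elements. In \cite{Sh} these are treated by hyperbolic Dehn filling, but a cusp with rotations of order $3$, $4$ or $6$ is rigid and cannot be filled in that way. We use group-theoretic Dehn filling instead, and a theorem of Einstein and Groves \cite{EG2} to see that the filled groups are residually finite. In general their theorem requires the filling kernels to lie in prescribed subgroups of finite index, which would impose a divisibility condition on $m$. In Section \ref{walls} we use the closed surfaces of Cooper and Futer \cite{CF} to construct an action on a cube complex for which this requirement is vacuous. The construction follows ideas of Bergeron and Wise \cite{BW} and of Einstein and Groves \cite{EG1}, who obtained such actions for lattices. Parabolic elements are treated in Section \ref{filling}, and Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{last} contains the proof of Theorem \ref{two} and the examples.

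\section{Finitely generated rings, traces, and primitive divisors}\label{rings}

\begin{para}\label{facts}
In this section $R$ is a finitely generated subring of $\CC$, and $\PSL(R)=\SL(R)/\{\pm I\}$. We write $[g]$ for the class of a matrix $g$. If $\frakm$ is a maximal ideal of $R$, then each $R/\frakm^j$ is finite and $\bigcap_j\frakm^j=0$. We shall use the following two results.

(a) The group $R^\times$ is finitely generated, and there are only finitely many $u\in R^\times$ with $1-u\in R^\times$ \cite[Chapters 2 and 8]{La}.

(b) For every $d$ there is an integer $n_0(d)$ with the following property. Let $K$ be a number field of degree at most $d$, let $\alpha\in K^\times$ not be a root of unity, and let $m>n_0(d)$. Then there is a prime $\frakp$ of $K$ such that $\alpha$ is a unit at $\frakp$ and has multiplicative order exactly $m$ in the residue field. This is Schinzel's theorem \cite{Sc}; see also \cite[Theorem 4.2]{BL}.
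\end{para}

\begin{para}\label{eigen}
Let $k$ be a field, and let $g\in\SL(k)$ have eigenvalues $\lambda^{\pm1}\in k$. If $\lambda^2$ has order $m>1$, then $g$ is diagonalizable, and $g^n=\pm I$ exactly when $\lambda^{2n}=1$. Hence $[g]$ has order $m$ in $\PSL(k)$.
\end{para}

\begin{lemma}\label{large}
There is an integer $m_0$, depending only on $R$, with the following property. If the eigenvalues of $g\in\SL(R)$ are not roots of unity, then every $m>m_0$ is a finitistic order for $[g]\in\PSL(R)$.
\end{lemma}

\begin{proof}
Apply Noether normalization to $R\otimes\QQ$ and clear denominators. We obtain an integer $N\ge1$ and algebraically independent elements $x_1,\dots,x_e\in R$, with $e\ge0$, such that $R[1/N]$ is a finitely generated module over $A=\ZZ[1/N][x_1,\dots,x_e]$. Suppose it is generated by $D$ elements. Set
$$m_0=\max\bigl(n_0(2D),\,N^{2D}\bigr),$$
and let $n_1$ be a common multiple of the orders of all roots of unity of degree at most $2D$.

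Let $\lambda$ be an eigenvalue of $g$ and put $\alpha=\lambda^2$. Since $\lambda^2-(\tr g)\lambda+1=0$, the ring $R'=R[1/N][\lambda]$ contains $\lambda^{-1}$ and is generated by $2D$ elements as an $A$-module. The element $\beta=\alpha^{n_1}-1$ of the domain $R'$ is non-zero and integral over $A$. Hence $\beta R'$ contains a non-zero polynomial $f\in A$.

Choose $a\in\ZZ^e$ with $f(a)\ne0$. As $R'$ is integral over $A$, evaluation at $a$ extends to a homomorphism $\psi:R'\to\overline\QQ$. The ring $\psi(R')$ is generated by $2D$ elements as a $\ZZ[1/N]$-module. It therefore lies in $\calo_K[1/N]$ for a number field $K$ of degree at most $2D$. Since $f(a)\neq0$ we have $\psi(\beta)\ne0$. By the choice of $n_1$, the element $\psi(\alpha)\in K^\times$ is not a root of unity.

Let $m>m_0$. By \ref{facts}(b), there is a prime $\frakp$ of $K$ such that $\psi(\alpha)$ has order $m$ in the residue field $k$. Then $|k|>m>N^{2D}$, so $\frakp$ does not divide $N$. Thus we have a homomorphism $R'\to\calo_K[1/N]\to k$ taking $\alpha$ to an element of order $m$. By \ref{eigen}, the image of $[g]$ in $\PSL(k)$ has order $m$.
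\end{proof}

The next proof is that of \cite[Proposition 2.7]{Sh}, with $R$ in place of a ring of $S$-integers.

\begin{lemma}\label{fixed}
For each $m>2$ there is a finite set $W_m\subset R$ such that $m$ is a finitistic order for $[g]\in\PSL(R)$ whenever $\tr g\notin W_m$.
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive $2m$-th root of unity. Then $\tau=\omega+\omega^{-1}$ is non-zero, because $m>2$. Put $R_m=R[\omega,1/(2m),1/\tau]$. Let $W_m$ be the set of $t\in R$ for which both $\tau+t$ and $\tau-t$ are units of $R_m$. For such a $t$, both $u=(\tau+t)/2\tau$ and $1-u$ are units. Hence $W_m$ is finite by \ref{facts}(a).

If $\tr g\notin W_m$, then $\tr g\equiv\pm\tau$ modulo some maximal ideal of $R_m$. The residue field $k$ is finite and its characteristic does not divide $2m$, so the image $\bar\omega$ of $\omega$ has order $2m$. The image of $g$ in $\SL(k)$ has $\bar\omega$ or $-\bar\omega$ as an eigenvalue, and \ref{eigen} applies.
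\end{proof}

For prime powers there is another criterion, which includes the order $2$. We write $\Phi_q$ for the $q$-th cyclotomic polynomial.

\begin{lemma}\label{primepower}
Let $[g]\in\PSL(R)$ have infinite order, let $\lambda$ be an eigenvalue of $g$, and let $q>1$ be a power of a prime $p$. If $\Phi_q(\lambda^2)$ is not a unit of $R[\lambda]$, then $q$ is a finitistic order for $[g]$.
\end{lemma}

\begin{proof}
We may replace $R$ by $R[\lambda]$. Let $\frakm$ be a maximal ideal containing $\Phi_q(\lambda^2)$, and put $k=R/\frakm$. If the characteristic of $k$ is not $p$, then $\lambda^2$ has order $q$ in $k$, and \ref{eigen} applies.

Suppose that the characteristic is $p$. Let $o_j$ be the order of the image of $g$ in the finite group $G_j=\SL(R/\frakm^j)/\{\pm I\}$. We have $\lambda^2\equiv1\pmod\frakm$, so $g$ or $-g$ is unipotent modulo $\frakm$, and $o_1$ is $1$ or $p$. If a matrix $X$ has its entries in $\frakm^j$, then $(I+X)^p\equiv I\pmod{\frakm^{j+1}}$. Hence $o_{j+1}$ is $o_j$ or $po_j$. The $o_j$ are unbounded, since $\bigcap\frakm^j=0$ and $[g]$ has infinite order. It follows that $o_j=q$ for some $j$.
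\end{proof}

\begin{proof}[Proof of Theorem \ref{traces}]
Choose $R$ with $\Gamma\le\PSL(R)$. The eigenvalues of a non-parabolic element of infinite order are not roots of unity. So if $([g],m)$ is a pair as in (1), then $2<m\le m_0$ by Lemma \ref{large}, and $\tr g\in W_m$ by Lemma \ref{fixed}. This proves (1).

If $([g],2)$ is exceptional, then $\Phi_2(\lambda^2)=\lambda\tr g$ is a unit of $R[\lambda]$ by Lemma \ref{primepower}. Since $R[\lambda]$ is integral over $R$, it follows that $\tr g\in R^\times$. Now (2) follows from \ref{facts}(a).
\end{proof}

\section{Geometrically finite groups with torsion}\label{GF}

\begin{para}\label{gfacts}
We write $Z(H)$ for the limit set of a Kleinian group $H$. Let $\Gamma$ be non-elementary and geometrically finite, and let $\Pi\subset Z(\Gamma)$ be its set of parabolic fixed points. We recall some standard facts; see \cite{Bo1,Bo2}. The set $\Pi$ consists of finitely many orbits, and $\Gamma$ is hyperbolic relative to the stabilizers of representatives of these orbits. There is an invariant family of disjoint open horoballs centered at the points of $\Pi$, and $\Gamma$ acts cocompactly on the complement of these horoballs in the convex hull of $Z(\Gamma)$. Fix a point $o$ of this complement. Then:
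\begin{enumerate}
\item[(a)] there is a $D>0$ such that every geodesic line with both endpoints in $Z(\Gamma)$ passes within distance $D$ of $\Gamma o$;
\item[(b)] for every $r$, a geodesic line with both endpoints in $\Pi$ meets the $r$-neighborhood of $\Gamma o$ in a bounded set.
\end{enumerate}
By (a), a loxodromic element of translation length at most $L$ has a conjugate that moves $o$ by at most $L+2D$. The square of the trace determines the translation length. Hence, as in \cite[Corollary 4.4]{Sh}:
\begin{enumerate}
\item[(c)] the loxodromic elements of $\Gamma$ with a given value of $\tr^2$ form finitely many conjugacy classes.
\end{enumerate}
We say that $\Gamma$ has \emph{no rank-one cusps} if the stabilizer of each point of $\Pi$ contains $\ZZ^2$.
\end{para}

For torsion-free groups the following proposition is contained in \cite[Proposition 4.2]{Sh}. The general case is obtained by choosing the new hyperbolic structure equivariantly.

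\begin{proposition}\label{model}
Every non-elementary finitely generated Kleinian group $\Gamma$ is isomorphic to a geometrically finite Kleinian group with no rank-one cusps.
\end{proposition}

\begin{proof}
We may assume that $\Gamma$ has infinite covolume. Let $\Gamma_0$ be a torsion-free normal subgroup of finite index, and put $G=\Gamma/\Gamma_0$. By the tameness theorem \cite{Ag1,CG}, $\HH^3/\Gamma_0$ is the interior of a compact manifold $M$. Write $\partial M=\mathcal T\cup\Sigma$, where $\mathcal T$ is the union of the torus components. Then $\Sigma$ is a non-empty union of surfaces of genus at least $2$.

By a \emph{uniformization} we mean an isomorphism $\rho$ of $\Gamma_0$ onto a geometrically finite Kleinian group with no rank-one cusps, together with an orientation-preserving homeomorphism
$$\varphi:M-\mathcal T\to(\HH^3\cup\Omega)/\rho(\Gamma_0)$$
that induces $\rho$. Here $\Omega$ is the domain of discontinuity of $\rho(\Gamma_0)$. Pulling back the conformal structure by $\varphi$ gives a point of the Teichm\"uller space of $\Sigma$. Uniformizations exist by Thurston's hyperbolization theorem (cf. \cite[Proposition 3.8]{Sh}). By quasiconformal deformation, every point of the Teichm\"uller space arises from one. By Marden's isomorphism theorem, this point determines $\rho$ up to conjugation in $\PSL(\CC)$. For these facts see \cite{Ma} and \cite[Chapter 7]{CM}.

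Each $g\in G$ acts on the interior of $M$ by an orientation-preserving diffeomorphism. It takes a level surface far out in a product end to an incompressible surface in a product end, and the latter surface is isotopic to a level \cite{Wa}. Hence $g$ is properly homotopic to the restriction of a homeomorphism $\bar g$ of $M$. The mapping class of $\bar g|\Sigma$ is determined by the action of $g$ on the ends and their fundamental groups. Thus $g\mapsto[\bar g|\Sigma]$ is a homomorphism from $G$ to the mapping class group of $\Sigma$.

By Kerckhoff's theorem \cite{Ke}, $G$ fixes a point $s$ of the Teichm\"uller space of $\Sigma$. (If $\Sigma$ is disconnected, apply the theorem to the stabilizer of one component in each orbit, and transport the resulting points by $G$.) Let $(\rho,\varphi)$ be a uniformization giving $s$.

Let $\gamma\in\Gamma$ have image $g\in G$. The homeomorphism $\varphi\circ\bar g$ induces the representation $x\mapsto\rho(\gamma x\gamma^{-1})$, and it also gives the point $s$. Hence there is an $A_\gamma\in\PSL(\CC)$ such that
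$$\rho(\gamma x\gamma^{-1})=A_\gamma\,\rho(x)\,A_\gamma^{-1}\qquad\text{for all }x\in\Gamma_0.$$
A non-elementary Kleinian group has trivial centralizer in $\PSL(\CC)$, so $A_\gamma$ is unique. It follows that $\gamma\mapsto A_\gamma$ is a homomorphism extending $\rho$. Its kernel centralizes $\Gamma_0$ and is therefore trivial. Its image contains $\rho(\Gamma_0)$ with finite index, and so is discrete and geometrically finite, with no rank-one cusps.
\end{proof}

\section{Walls in the limit set}\label{walls}

In this section and the next, $\Gamma$ is a non-elementary geometrically finite Kleinian group with no rank-one cusps, and $\Pi\ne\emptyset$. We put $Z=Z(\Gamma)$, so that $\Pi$ is dense in $Z$, and we write $P_\xi$ for the stabilizer of $\xi\in\Pi$. The goal of this section is Proposition \ref{cube}.

\begin{definition}
We call a Kleinian group $H$, possibly elementary, \emph{convex cocompact} if its orbits in $\HH^3$ are quasiconvex. Equivalently, $H$ is geometrically finite and has no parabolic elements. A \emph{cut} is a pair $\{U,V\}$ of disjoint non-empty open subsets of $Z$, together with a convex cocompact subgroup $H\le\Gamma$ that preserves each of $U$ and $V$ and satisfies $Z-(U\cup V)=Z(H)$. The cut \emph{separates} the points of $U$ from those of $V$.
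\end{definition}

\begin{lemma}\label{cuts}
Any two distinct points $u,v\in Z$ are separated by a cut.
\end{lemma}

\begin{proof}
Let $\Gamma_0\le\Gamma$ be torsion-free and of finite index. Its limit set is $Z$. By a theorem of Brooks \cite{Br}, there is a quasiconformal homeomorphism $F$ of the sphere such that $\Gamma_0'=F\Gamma_0F^{-1}$ is a geometrically finite subgroup of a lattice $\Delta$.

Cooper and Futer \cite[Theorem 1.1]{CF} proved that, for a finite-volume hyperbolic $3$-manifold, any two planes at positive distance in $\HH^3$ are separated by a lift of a closed immersed quasi-Fuchsian surface. Apply this to a torsion-free subgroup of finite index in $\Delta$, and to planes bounded by small circles about $F(u)$ and $F(v)$. We obtain a convex cocompact quasi-Fuchsian group $S\le\Delta$ such that $F(u)$ and $F(v)$ lie in different components $\Omega_1,\Omega_2$ of the complement of $Z(S)$. We may assume that $S$ preserves each $\Omega_i$.

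By \cite{SS}, the intersection of two geometrically finite subgroups of a Kleinian group is geometrically finite, and its limit set is the intersection of their limit sets, apart possibly from common parabolic fixed points. Since $S$ has no parabolic elements, $S\cap\Gamma_0'$ is convex cocompact with limit set $Z(S)\cap F(Z)$. The required cut consists of the sets $Z\cap F^{-1}(\Omega_i)$ and the group $H=F^{-1}(S\cap\Gamma_0')F$.
\end{proof}

\begin{lemma}\label{barrier}
For every cut $(\{U,V\},H)$ there is a closed convex $H$-invariant set $B\subset\HH^3$, lying within bounded distance of $Ho$, which meets every geodesic line from $U$ to $V$.
\end{lemma}

\begin{proof}
Since $Ho$ is quasiconvex, its convex hull lies within bounded distance of it. It therefore suffices to show that the lines from $U$ to $V$ pass uniformly close to $Ho$; we can then take $B$ to be a closed neighborhood of that hull.

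Suppose instead that $\ell_n$ are such lines and that $d(\ell_n,Ho)\to\infty$. Choose $y_n\in\ell_n$. After translating by elements of $H$, we may assume that $d(y_n,Ho)=d(y_n,o)$. After passing to a subsequence, $y_n$ and both endpoints of $\ell_n$ converge to a single point $\eta$. Then $\eta\in\overline U\cap\overline V\subset Z(H)$, so the ray $[o,\eta)$ stays within bounded distance of $Ho$. On the other hand $d(y,Ho)=d(y,o)$ for every $y\in[o,y_n]$, and hence for every $y\in[o,\eta)$. This is a contradiction.
\end{proof}

We call such a set $B$ a \emph{barrier} for the cut.

\begin{lemma}\label{cross}
Let $\{U,V\}$ and $\{U',V'\}$ be cuts with barriers $B$ and $B'$. If each of $U,V$ meets each of $U',V'$, then $d(B,B')=0$.
\end{lemma}

\begin{proof}
Suppose that $d(B,B')>0$. Then $B$ and $B'$ have no common ideal point, and there is a shortest segment joining them. Its perpendicular bisector is disjoint from both sets and separates them. Let $E$ and $E'$ be the closed discs at infinity on the sides of $B$ and $B'$ respectively. A line with both endpoints in $E'$ misses $B$. Hence $E'$ misses one of $U,V$, say $V$. Likewise $E$ misses, say, $V'$. Since $E\cup E'$ is the whole sphere, $V\cap V'=\emptyset$.
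\end{proof}

\begin{lemma}\label{helly}
If $A_1,\dots,A_k$ are closed convex subsets of $\HH^3$ that meet pairwise, then one of them contains a point lying within distance $4$ of all of them.
\end{lemma}

\begin{proof}
Let $y_i$ be the point of $A_i$ nearest to $o$, and number the sets so that $d(o,y_1)$ is largest. Given $i$, choose $z\in A_1\cap A_i$. The angles $oy_1z$ and $oy_iz$, when defined, are at least $\pi/2$. Hence there are points $p_1,p_i\in[o,z]$ within distance $1$ of $y_1,y_i$ respectively. We have $d(o,p_1)\ge d(o,p_i)-2$, so $p_1$ is within distance $2$ of $[p_i,z]$. By convexity, $[p_i,z]$ lies within distance $1$ of $A_i$. Thus $d(y_1,A_i)\le4$.
\end{proof}

\begin{para}\label{sageev}
We recall Sageev's construction \cite{Sa}, in the form given in \cite{Ni}. Suppose we are given a $\Gamma$-invariant set of partitions of $\Pi$ into two non-empty parts, called \emph{walls}, such that any two points are separated by only finitely many walls. Two walls \emph{cross} if each part of one meets each part of the other. Then $\Gamma$ acts on a CAT(0) cube complex $X$ whose hyperplanes correspond equivariantly to the walls, and distinct hyperplanes that meet correspond to walls that cross. There is an equivariant map $\xi\mapsto x_\xi$ from $\Pi$ to the vertices of $X$, and the combinatorial distance from $x_\xi$ to $x_\eta$ is the number of walls separating $\xi$ from $\eta$.
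\end{para}

\begin{proposition}\label{cube}
The group $\Gamma$ acts cocompactly on a CAT(0) cube complex in such a way that the infinite cube stabilizers are exactly the groups $P_\xi$ with $\xi\in\Pi$.
\end{proposition}

\begin{proof}
The pairs of points of $Z$ whose geodesic passes within distance $D$ of $o$ form a compact set. Being separated by a given cut is an open condition on a pair. By Lemma \ref{cuts} and \ref{gfacts}(a), there are therefore finitely many cuts $(\{U_i,V_i\},H_i)$ whose $\Gamma$-translates separate all pairs of distinct points of $Z$. Let $A_i$ be the closed $1$-neighborhood of a barrier for the $i$-th cut. Fix $r$ so that each $A_i$ lies in the $r$-neighborhood of $H_io$. The translates $\{\gamma U_i,\gamma V_i\}$ and $\gamma A_i$ depend only on $i$ and the coset $\gamma H_i$. Since $\Gamma$ is discrete,
\begin{equation}\tag{$*$}
\text{a bounded subset of $\HH^3$ meets $\gamma A_i$ for only finitely many cosets $\gamma H_i$.}
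\end{equation}

Limit points of convex cocompact subgroups are conical, and so do not lie in $\Pi$. Each translated cut therefore partitions $\Pi$ into two non-empty relatively open sets. We take these partitions as our walls. If $\{\gamma U_i,\gamma V_i\}$ separates two points of $\Pi$, then $\gamma A_i$ meets the line joining them. By \ref{gfacts}(b) and $(*)$, this happens for only finitely many cosets. Thus \ref{sageev} gives a cube complex $X$. The map $\xi\mapsto x_\xi$ is injective, so the stabilizer of $x_\xi$ is $P_\xi$.

\emph{The action is cocompact.} Consider a finite family of pairwise crossing walls, and choose a coset $\gamma H_i$ defining each of them. By Lemma \ref{cross}, the corresponding sets $\gamma A_i$ meet pairwise. By Lemma \ref{helly}, they all pass within distance $r+4$ of a single point of $\Gamma o$. By $(*)$, some translate of the family is therefore contained in a fixed finite set of walls. Hence $X$ is finite-dimensional, and there are finitely many orbits of such families. A maximal cube is determined by the hyperplanes that meet it: their intersection is convex and has the center of the cube as an isolated point. So there are finitely many orbits of maximal cubes.

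\emph{A loxodromic element $g$ fixes no vertex.} Choose a translated cut $\{U,V\}$ with the attracting fixed point of $g$ in $U$ and the repelling one in $V$. Let $w$ be its wall, and fix $\xi\in\Pi$. There is an $n_0$ such that $g^n\xi\in U$ and $g^{-n}\xi\in V$ for all $n\ge n_0$. It follows that no non-trivial power of $g$ preserves $w$, so the walls $g^jw$ are distinct. Those with $n_0\le j\le n-n_0$ separate $\xi$ from $g^n\xi$. Hence the $\langle g\rangle$-orbit of $x_\xi$ is unbounded, and $g$ fixes no vertex.

Now let $c$ be a cube with infinite stabilizer. Since $\Gamma$ is virtually torsion-free, some element $g$ of infinite order fixes every vertex of $c$. By the last paragraph $g$ is parabolic. Let $\xi$ be its fixed point. Suppose that $g$ fixes a vertex $x\ne x_\xi$. Then it permutes the finitely many hyperplanes separating $x$ from $x_\xi$, so some power $g^k$ with $k>0$ preserves a wall. It preserves both parts of this wall, because it fixes $\xi$. This is impossible, since the part containing $\xi$ is open in $\Pi$ and $g^{kn}\eta\to\xi$ for every $\eta\in\Pi$. Hence $c$ is the vertex $x_\xi$.
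\end{proof}

\section{Dehn filling}\label{filling}

\begin{para}\label{EG}
Let $G$ be hyperbolic relative to $P_1,\dots,P_n$. Suppose that $G$ acts cocompactly on a CAT(0) cube complex, and that the infinite cube stabilizers are exactly the conjugates of the $P_i$. Then there is a finite set $\mathcal B\subset G-\{1\}$ with the following property. For any finite-index normal subgroups $N_i\lhd P_i$ disjoint from $\mathcal B$, the group
$$\overline G=G/\langle\!\langle N_1,\dots,N_n\rangle\!\rangle$$
is hyperbolic and virtually special, and each map $P_i/N_i\to\overline G$ is injective.

The injectivity is Osin's theorem \cite[Theorem 1.1]{Os}. The rest is a case of \cite[Corollary 4.2]{EG2}, which rests on \cite{Ag2} and \cite{GM}. That corollary is stated for ``$\mathcal Q$-fillings'', where $\mathcal Q$ is any collection of finite-index subgroups of the $P_i$ such that every infinite cube stabilizer contains a conjugate of a member of $\mathcal Q$. Under our hypothesis we may take $\mathcal Q=\{P_1,\dots,P_n\}$, and then every filling is a $\mathcal Q$-filling.

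Virtually special groups are residually finite \cite{HW}. Hence the finite groups $P_i/N_i$ embed in some finite quotient of $\overline G$.
\end{para}

\begin{proposition}\label{parabolic}
Let $\Gamma$ be a non-elementary geometrically finite Kleinian group with no rank-one cusps. Then, up to conjugacy, there are only finitely many exceptional pairs $(\gamma,m)$ with $\gamma$ parabolic and $m$ arbitrary.
\end{proposition}

\begin{proof}
We may assume that $\Pi\neq\emptyset$. Let $P_1,\dots,P_n$ be the stabilizers of representatives of the orbits in $\Pi$. By Proposition \ref{cube}, the statement in \ref{EG} applies to $\Gamma$; let $\mathcal B$ be the finite set it provides. Every parabolic element is conjugate into some $P_i$, so it suffices to treat the parabolic elements of $P_1$. For $i>1$ fix any finite-index normal subgroup $N_i$ of $P_i$ disjoint from $\mathcal B$.

Conjugate $\Gamma$ so that $P_1$ fixes $\infty$. The translations in $P_1$ form a lattice $\Lambda\subset\CC$ of finite index in $P_1$, whose non-zero elements are the parabolic elements of $P_1$. The group $P_1$ acts on $\Lambda$ through multiplication by the powers of a root of unity $\zeta$, of order $1$, $2$, $3$, $4$ or $6$. Choose $C>0$ with $|b|\le C$ for every $b\in\mathcal B\cap\Lambda$. Only finitely many pairs $(x,m)$ with $0\ne x\in\Lambda$ satisfy $m|x|\le C$. We show that no other pair $(x,m)$ is exceptional.

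Suppose that $m|x|>C$. If $\zeta\ne\pm1$, put $N_1=\ZZ[\zeta]\,mx$. If $\zeta=\pm1$, choose $y\in\Lambda$ at distance greater than $C$ from the line $\RR x$, and put $N_1=\ZZ mx+\ZZ y$. In both cases $N_1$ is a normal subgroup of finite index in $P_1$. Its non-zero elements have modulus greater than $C$, so it is disjoint from $\mathcal B$. Moreover, for an integer $j$ we have $jx\in N_1$ exactly when $m$ divides $j$. Thus $x$ has order $m$ in $P_1/N_1$, and by \ref{EG} it has order $m$ in a finite quotient of $\Gamma$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We now prove Theorem \ref{main}. Let $\Gamma$ be a finitely generated Kleinian group, which we may assume to be infinite.

Suppose first that $\Gamma$ is elementary. Then its elements of infinite order lie in an abelian normal subgroup of finite index. This is the subgroup of translations if $\Gamma$ has one limit point, and the subgroup fixing both limit points if it has two. By \ref{abelian} there are no exceptional pairs.

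Suppose now that $\Gamma$ is non-elementary. The assertion of the theorem concerns $\Gamma$ as an abstract group. By Proposition \ref{model} we may therefore assume that $\Gamma$ is geometrically finite with no rank-one cusps. Let $(\gamma,m)$ be an exceptional pair with $m\ne2$. Since $\gamma$ has infinite order, it is loxodromic or parabolic.

If $\gamma$ is loxodromic, then by Theorem \ref{traces}(1) there are only finitely many possibilities for $(\tr^2\gamma,m)$. By \ref{gfacts}(c), each of them accounts for only finitely many conjugacy classes. If $\gamma$ is parabolic, then by Proposition \ref{parabolic} there are only finitely many possibilities for $(\gamma,m)$ up to conjugacy. Theorem \ref{main} follows. \qed

\section{The order two, and examples}\label{last}

\begin{proof}[Proof of Theorem \ref{two}]
(1) As in Section \ref{proof}, we may assume that $\Gamma$ is non-elementary. Suppose that $(\delta^k,m)$ is exceptional, with $k\ge2$. By \ref{formal} we have $m\ge2$, and $(\delta,km)$ is exceptional. Since $km\ge4$, Theorem \ref{main} leaves finitely many possibilities for $k$, for $m$ and for the conjugacy class of $\delta$. This deals with proper powers.

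By Sullivan's theorem \cite{Su}, the parabolic elements of $\Gamma$ are conjugate into finitely many subgroups, each free abelian of rank one or two. In a subgroup of rank one, all non-trivial elements except the two generators are proper powers. A subgroup of rank two remains parabolic under the isomorphism of Proposition \ref{model}, so its elements are covered by Proposition \ref{parabolic}.

(2) Here all traces are algebraic integers, and their squares lie in the invariant trace field $K$, which is imaginary quadratic. After conjugation we have $\Gamma\le\PSL(R)$ for a finitely generated ring $R$ of algebraic integers. For these facts see \cite[\S\S3.3, 5.2 and 8.2]{MR}. Let $[g]\in\Gamma$ be an element as in the statement, let $\lambda$ be an eigenvalue of $g$ with $|\lambda|\ge1$, and put $\alpha=\lambda^2$. By \ref{formal} and Lemma \ref{primepower}, it suffices to show that $\Phi_q(\alpha)$ is not an algebraic unit when $q>1$ is a power of a prime $p$.

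If $[g]$ is parabolic, then $\Phi_q(\alpha)=\Phi_q(1)=p$. If $[g]$ is loxodromic with translation length $\ell$, then $|\alpha|=e^\ell$. In this case consider
$$\nu=\Phi_q(\alpha)\Phi_q(\alpha^{-1})=\alpha^{-\phi(q)}\Phi_q(\alpha)^2,$$
where $\phi$ is Euler's function. This is a polynomial with integer coefficients in $\alpha+\alpha^{-1}=\tr^2g-2$, so $\nu\in\calo_K$. Since $\cosh\ell>3/2$, we have
$$|\nu|\ \ge\ \left(\frac{(|\alpha|-1)^2}{|\alpha|}\right)^{\phi(q)}=(2\cosh\ell-2)^{\phi(q)}>1.$$
Every unit of $\calo_K$ has modulus $1$, so $\nu$ is not a unit. As $\alpha$ is a unit, $\Phi_q(\alpha)$ is not. The last assertion of (2) now follows from Theorem \ref{main}, because only finitely many conjugacy classes of loxodromic elements have length at most $\operatorname{arccosh}(3/2)$.
\end{proof}

\begin{remark}
For any lattice $\Gamma$, the exceptions for $m=2$ have few traces. After conjugation, $\Gamma\le\PSL(R)$ for a ring $R$ of $S$-integers in a number field, where $S$ is a finite set of places containing the archimedean ones. By the proof of Theorem \ref{traces}(2), the trace $t$ of such an exception is an $S$-unit. If the element has word length at most $n$, then $\log|t|_v\le cn$ for all $v\in S$, with $c$ a constant. By the product formula and Dirichlet's unit theorem, there are only $O(n^{|S|-1})$ possibilities for $t$.
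\end{remark}

\begin{example}\label{surgery}
Let $q\ge2$, and let $\Gamma$ be the fundamental group of the $1/q$ surgery on the figure-eight knot. This manifold is hyperbolic, and its volume is less than that of the knot complement \cite{Th}. The meridian $\mu$ and the longitude $\gamma$ satisfy $\mu\gamma^q=1$ in $\Gamma$, and $\mu$ normally generates $\Gamma$. So $\gamma$ has infinite order, and every homomorphism that kills $\gamma^q$ is trivial. Thus $(\gamma,m)$ is exceptional for every divisor $m>1$ of $q$. Hence neither the number of exceptional pairs nor the largest exceptional $m$ is bounded in terms of the volume.
\end{example}

\begin{example}\label{Sarith}
In $\PSL(\ZZ[1/2])$ let $T$ be the map $z\mapsto z+1$ and let $J$ be the map $z\mapsto-1/z$. The element $T$ is conjugate to $T^4$, so it has no even finitistic order. Thus parabolic elements must be excluded from Theorem \ref{traces}(1).

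Now let $n\ge4$ be a power of $2$, and put $\gamma=T^nJ$. This element is loxodromic, with trace $\pm n$. Consider a quotient in which $\gamma^2=1$, that is, $JT^nJ=T^{-n}$. In this quotient $T^n$ commutes with $T$ and with $JTJ$. These two elements generate $\PSL(\ZZ)$, so $T^n$ commutes with $J$, and hence $T^{2n}=1$. Since $T$ is conjugate to $T^4$, it follows that $T=1$. Then $J=1$ and $\gamma=1$. Thus $(\gamma,2)$ is exceptional for every such $n$, and $m=2$ must be excluded from Theorem \ref{traces}(1) as well.
\end{example}

\begin{example}\label{reflection}
Let $W$ be the Coxeter group with generators $s_1,\dots,s_4$ in which the products $s_is_j$ have orders
$$m_{12}=m_{23}=m_{34}=3,\qquad m_{14}=5,\qquad m_{13}=m_{24}=2.$$
It is the reflection group of a compact tetrahedron in $\HH^3$. We show that $W$ has infinitely many conjugacy classes of loxodromic elements for which neither $2$ nor $3$ is a finitistic order.

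Let $L$ be the line fixed by $s_1$ and $s_2$. Infinitely many $w\in W$ carry a point of $L$ into the tetrahedron, and for these $w$ there are only finitely many pairs $(ws_1w^{-1},ws_2w^{-1})$. Hence the centralizer of $\langle s_1,s_2\rangle$ is infinite. It preserves $L$, and so contains a loxodromic element $a$ with axis $L$. It also contains the central element $z$ of the icosahedral group $\langle s_4,s_1,s_2\rangle$, which reverses orientation. Put
$$b=s_1s_2s_3z,\qquad\gamma_n=ba^n\quad(n\in\ZZ).$$
These elements preserve orientation, and the Coxeter relations give
$$\gamma_ns_1\gamma_n^{-1}=s_2,\qquad\gamma_ns_2\gamma_n^{-1}=s_3.$$
In coordinates in which $a$ is diagonal with eigenvalues $\lambda^{\pm1}$, we have $\tr\gamma_n=b_{11}\lambda^n+b_{22}\lambda^{-n}$. The line $bL$ is fixed by $s_2$ and $s_3$, so $bL\ne L$, and $b_{11},b_{22}$ are not both zero. Hence the translation lengths of the $\gamma_n$ are unbounded.

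Consider a quotient of $W$ in which $\gamma_n^2=1$ or $\gamma_n^3=1$. In the first case $s_1=s_3$. In the second case $\gamma_n$ conjugates $s_3$ to $s_1$, and hence $s_2s_3$ to $s_3s_1$. The order of $s_3s_1$ then divides both $3$ and $2$, so again $s_1=s_3$. Comparing $m_{14}$ with $m_{34}$ now gives $s_4=s_1$, and comparing $m_{12}$ with $m_{24}$ gives $s_2=s_1$. Thus every orientation-preserving element, and in particular $\gamma_n$, is trivial in the quotient.

The conclusion of Theorem \ref{main} therefore fails for $W$, although it holds for the orientation-preserving subgroup of index two.
\end{example}

\end{document}
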